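\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]

\begin{document}

\title{Unification of Starobinsky Inflation and Reheating with Dark Energy in $f(R)$ Gravity with an Axion Switch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an $f(R)$ gravity model with a non-minimally coupled axion, in which one cosmological solution can be followed, with proof, from inflation to a late de Sitter era. In stable $f(R)$ models without a cosmological constant, the dark energy term destroys the Starobinsky reheating era and Newton's constant doubles soon after inflation. In our model the coupling $h(\phi)G(R)$ vanishes at the value $\phi_0$ to which inflation drives the axion. Inflation and reheating are therefore those of the $R^2$ model, and the axion acquires no inflationary isocurvature perturbation. When the axion starts to oscillate, it switches the dark energy term on, once and permanently. We bound the non-linear scalaron oscillations excited by the switch and by the axion, without averaging the field equations. For small $\phi_0$ in Planck units, the Hubble rate then agrees with that of $\Lambda$CDM up to a relative error $\mathcal{O}(\phi_0+\sqrt{\eta\,\Omega_\Lambda})$, where $\eta$ measures how far $G(R)$ is from saturation at present-day curvatures. The bound is uniform over a large class of concave functions $G$. For small $\eta$ it holds for all future times, and under a mild condition on $G$ the solution converges to a stable de Sitter point. The dark matter abundance is fixed by the Lagrangian, and $m_a=10^{-12}$~eV requires $\phi_0\simeq2\times10^{-4}$.
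\end{abstract}

\maketitle

\section{Introduction}

The two accelerating eras of the Universe, and the dark matter which dominates between them, are usually given three unrelated explanations. Modified gravity offers a common origin for the first two. The $R^2$ model \cite{Starobinsky} describes inflation and also its end, since the scalaron oscillates, decays and reheats the Universe \cite{Vilenkin}. A term which matters only at small curvature can drive the late-time acceleration \cite{HS,Exp}, and the proposal to include both terms in one function goes back to Ref.~\cite{NO}. For dark matter, a well motivated candidate is the misalignment axion \cite{Marsh}.

Odintsov and Oikonomou \cite{OO} combined these ingredients. They added to the $R^2$ model a coupling $h(\phi)R^\gamma$, with $h$ small at the inflationary value of the axion, and argued for inflation, cold dark matter and a de Sitter era by keeping the leading terms in each era separately. Their late-time step is only heuristic: the reduced equation $RH\simeq(1-\gamma)\dot R$ has no solution with constant $H\neq0$ until its $H^3$ term is discarded. Later work concentrated on minimally coupled axions \cite{OO2,Oik}, and the most recent unified $f(R)$ models fit the DESI and supernova data well \cite{OOS1,OOS2}. In these fits the integration begins in the matter era, where $\Lambda$CDM initial values are imposed. It is not shown that the inflationary solution ever arrives there.

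There is a known obstacle to this. Appleby, Battye and Starobinsky \cite{ABS} found that the dark energy term changes the post-inflationary evolution completely. They constructed a model which remains stable, but in it the harmonic scalaron oscillations are replaced by a kinetic era with large excursions of Newton's constant, see also Refs.~\cite{MN,CKM}. The axion adds two further difficulties. Its oscillating pressure drives the scalaron non-linearly and can excite resonances \cite{AS}. Also, if it is light during $R^2$ inflation, its isocurvature perturbations exceed the observational bound \cite{Marsh,Planck}.

In this paper we overcome these three difficulties in one model. We keep the idea of Ref.~\cite{OO} that the axion multiplies the dark energy term, but we make the factor $h(\phi)$ vanish around a value $\phi_0$, and we replace $R^\gamma$ by a concave function $G(R)$ bounded above. The axion is held at $\phi_0$ by a curvature-induced mass, a device used for QCD axions in Refs.~\cite{TY,Berbig}. Inflation and reheating are then those of the $R^2$ model. Our main result is that afterwards the exact solution satisfies
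\begin{equation}\label{intro}
3H^2=\left(\frac{c_r}{a^4}+\frac{c_b+c_a}{a^3}+\Lambda\right)\left[1+\mathcal{O}\!\left(\phi_0+\sqrt{\eta\,\Omega_\Lambda}\right)\right],
\end{equation}
where the constants $c_r$, $c_b$, $c_a$ refer to radiation, baryons and axions, $\Omega_\Lambda$ is the dark energy fraction, and $\eta$ is defined in Eq.~(\ref{eta}). The precise statement opens Sec.~\ref{main}. To our knowledge, no earlier $f(R)$ model without a cosmological constant retains the standard reheating era together with stable dark energy, and none has been followed through all the eras with error bounds.

We set $\kappa^2=8\pi G_N=1$ and use the flat Friedmann-Robertson-Walker (FRW) metric
\begin{equation}
ds^2=-dt^2+a(t)^2\,d\mathbf{x}^2 .
\end{equation}
A dot denotes $d/dt$, a prime denotes $d/dN$ with $N=\ln a$, and a variable used as a subscript denotes a derivative. We write $x_\pm=\max(\pm x,0)$, and $A\asymp B$ means that $A/B$ lies between two positive constants.

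\section{$f(R)$ Gravity with an Axion Switch}

The action is
\begin{equation}\label{action}
\mathcal{S}=\int d^4x\sqrt{-g}\left[\frac12\mathcal{F}(R,\phi)-\frac12(\partial\phi)^2-\frac12m^2\phi^2\right]+\mathcal{S}_m,\qquad
\mathcal{F}=R+\alpha R^2-\xi(\phi)R-h(\phi)G(R),
\end{equation}
where $m=m_a$ is the axion mass and $\alpha=1/(6M^2)$. The matter consists of radiation $\rho_r$ and pressureless baryons $\rho_b=c_b/a^3$. With $y=\phi/\phi_0$, the couplings are $h=\hat h(y)$ and $\xi=\phi_0^2\hat\xi(y)$. Here $\hat h$ and $\hat\xi$ are any fixed smooth profiles such that $\hat h$ is non-increasing and
\begin{equation}\label{profiles}
\hat h=\begin{cases}1,&y\le0.5,\\0,&y\ge0.6,\end{cases}\qquad\qquad
\hat\xi=\begin{cases}0,&y\le0.6,\\ (y-1)^2/6,&y\ge0.7.\end{cases}
\end{equation}
Thus near $\phi_0$ the field $\phi-\phi_0$ is conformally coupled to $R^2$ gravity, while near $\phi=0$ the axion is minimally coupled to the theory $R+\alpha R^2-G(R)$.

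The dark energy function $G$ is smooth on the real line and satisfies
\begin{equation}\label{G}
G(0)=0,\qquad G\le2\Lambda,\qquad G_R\ge0,\qquad G_{RR}\le0,\qquad G_R(0)\ge\tfrac1{10}.
\end{equation}
Hence $\mathcal{F}(0,\phi)=0$, so there is no cosmological constant in flat space, and $\mathcal{F}_{RR}\ge2\alpha>0$ everywhere. The distance of $G$ from saturation is measured by
\begin{equation}\label{eta}
\eta=2-\frac{G(3\Lambda)}{\Lambda},\qquad 0\le\eta\le2 .
\end{equation}
An example is the exponential model $G=2\Lambda(1-e^{-\beta R/2\Lambda})$ \cite{Exp} with $\beta\ge1/10$, for which $\eta=2e^{-3\beta/2}$.

The Friedmann and axion equations are
\begin{align}
3H^2\mathcal{F}_R+3H\dot{\mathcal{F}}_R&=\tfrac12(R\mathcal{F}_R-\mathcal{F})+\rho_a+\rho_r+\rho_b,\label{fr}\\
\ddot\phi+3H\dot\phi+m^2\phi&=-\tfrac12\xi_\phi R-\tfrac12h_\phi G,\label{kg}
\end{align}
with $\rho_a=\frac12\dot\phi^2+\frac12m^2\phi^2$ and $R=6\dot H+12H^2$. For $H>0$ the remaining field equation follows from these by the Bianchi identity. We introduce the scalaron $\Psi$ and its potential $U$,
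\begin{equation}\label{U}
\Psi=1+2\alpha R-hG_R,\qquad
U=\alpha R^2+h(G-RG_R)=\max_{\tilde R}\left[(\Psi-1)\tilde R-\alpha\tilde R^2+hG(\tilde R)\right].
\end{equation}
By concavity, $R$ is a smooth function of $(\Psi,\phi)$. Moreover $U\ge0$, $RG_R\le G$ and $U'=R\Psi'+Gh'$. Let
\begin{equation}
Z=3a^4H^2,\qquad v=\dot\phi+3H\xi_\phi,\qquad\theta=\xi-\tfrac32\xi_\phi^2,\qquad
P=a^4\left(\tfrac12U+\tfrac12v^2+\tfrac12m^2\phi^2+\rho_r+\rho_b\right).
\end{equation}
Since $\mathcal{F}_R=\Psi-\xi$, Eqs.~(\ref{fr}) and (\ref{kg}) become the exact first order system
\begin{gather}
Z'=a^4R,\qquad\Psi'=\frac PZ+\theta-\Psi,\label{sys}\\
\dot\phi=v-3H\xi_\phi,\qquad\dot v=-3H(1-\xi_{\phi\phi})\dot\phi-6H^2\xi_\phi-m^2\phi-\tfrac12h_\phi G.\label{sysax}
\end{gather}

These equations show why a switch is needed, and they give a short form of the obstacle found in Ref.~\cite{ABS}. Consider any function $F(R)$ with minimally coupled matter of density $\rho$. Then Eq.~(\ref{sys}) holds with $\Psi=F_R$, $U=RF_R-F$, $\theta=0$ and $P=a^4(U/2+\rho)$. Assume $F(0)=0$, $F_{RR}>0$, and a de Sitter point $R_*>0$ with $0<F_R(R_*)\le1$. The de Sitter condition and convexity give
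\begin{equation}
R_*F_R(R_*)=2F(R_*)>2R_*F_R(0),\qquad\text{so}\qquad F_R(0)<\tfrac12 .
\end{equation}
Therefore $R>0$ whenever $\Psi>1/2$, and the oscillations of $R$ through zero with $\Psi\simeq1$, which reheat the $R^2$ model, are impossible.

Now let $\Psi=1$ at the end of inflation, $a=a_e$. Suppose that $U(a_e)/2+\rho\le3H(a_e)^2/2^{10}$ for $a_e\le a\le4a_e$. This is amply satisfied, since $H(a_e)\sim M$, $U(a_e)\sim\Lambda$ and $\rho\sim M^4$ \cite{MN}. While $1/2<\Psi\le1$, the quantity $Z$ increases and $U\le U(a_e)$, so $P/Z\le1/4$. Then Eq.~(\ref{sys}) gives $\Psi\le\frac14+\frac34a_e/a$. Thus $\Psi$ reaches $1/2$, and Newton's constant doubles, before $a=4a_e$.

Models defined only for $R>0$, such as $h(\phi)R^\gamma$, face a more severe problem. In them $Z$ always increases, so the fraction $\rho_r/3H^2$ can never grow once particle production has stopped.

\section{Unified Description from Inflation to Dark Energy}\label{main}

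We assume the hierarchy
\begin{equation}\label{hier}
m\le\phi_0M,\qquad\Lambda\le\phi_0^8m^2 .
\end{equation}
The second condition says, up to a constant, that dark energy is subdominant at matter-radiation equality. Let $a_1$ be the scale factor, after reheating, at which $\rho_r=3m^2$. For $a\ge a_1$ we have $\rho_r=c_r/a^4$, and we put $H_r=m(a_1/a)^2$ and $s=m/(2H_r)$. In a pure radiation background the misalignment solution is $\phi=\phi_0\varphi(s)$, where
\begin{equation}\label{bessel}
\varphi(s)=\Gamma(5/4)\,(2/s)^{1/4}J_{1/4}(s),\qquad\varphi_{ss}+\frac3{2s}\varphi_s+\varphi=0 .
\end{equation}
The state left by reheating is described by the following conditions at $a=a_1$:
\begin{equation}\label{data}
\left|\frac Hm-1\right|\le\phi_0^2,\qquad U\le\phi_0^4m^2,\qquad\rho_b\le\phi_0^2m^2,\qquad
\delta\equiv\left|\frac{\phi}{\phi_0}-\varphi(\tfrac12)\right|+\left|\frac{\dot\phi}{m\phi_0}-\varphi_s(\tfrac12)\right|\le\epsilon_0 .
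\end{equation}
We show in Sec.~\ref{infl} that an open set of inflationary solutions satisfies them. Finally, define the non-decreasing function
\begin{equation}\label{eps}
\epsilon^2(a)=\phi_0^2+\frac{\eta\Lambda}{\Lambda+m^2\phi_0^2(a_1/a)^3}.
\end{equation}

Our result is the following. \emph{There are constants $\epsilon_0,C>0$, which depend only on the profiles $\hat h$ and $\hat\xi$, with this property. If $\phi_0\le\epsilon_0/2$ and Eqs.~(\ref{G}), (\ref{hier}) and (\ref{data}) hold, then the solution exists for all $a\ge a_1$ with $\epsilon(a)\le\epsilon_0$. For some constant $c_a>0$ it satisfies there}
\begin{equation}\label{result}
\left|\frac{3H^2}{c_ra^{-4}+(c_b+c_a)a^{-3}+\Lambda}-1\right|\le C\epsilon,\qquad
|\mathcal{F}_R-1|\le C\epsilon^2,\qquad
\left|\frac{a^3\rho_a}{c_a}-1\right|\le C\frac Hm ,
\end{equation}
\emph{the last bound holding while $\Lambda\le100\,c_a/a^3$. If $\phi_0^2+\eta\le\epsilon_0^2$, the solution exists for all future cosmic times. If in addition $-RG_{RR}\le1/2$ for $3\Lambda\le R\le5\Lambda$, it converges to a stable de Sitter point with $3H^2=\Lambda[1+\mathcal{O}(\eta)]$.}

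The constants do not depend on $M$, $m$, $\Lambda$ or $G$. Below, $C$ may change from line to line, and $\epsilon_0$ is decreased when necessary.

\subsection{The Evolution of the Axion Field Through the Switch}\label{switch}

We first show that the axion crosses the switch once, and that it gives the scalaron very little energy in doing so. We work on the interval $1/2\le s\le s_2$, where $s_2$ is a large number to be fixed once and for all in Sec.~\ref{late}. Constants may depend on $s_2$ unless we say otherwise.

We need two facts about $\varphi$. First, $\varphi_s=-\Gamma(5/4)(2/s)^{1/4}J_{5/4}(s)<0$ for $0<s\le3$, because the first positive zero of $J_{5/4}$ exceeds that of $J_1$, which is $3.83$. Second, the inequality $|J_{1/4}(s)|\le\sqrt{2/\pi s}$ (Theorem 7.31.2 of Ref.~\cite{Szego}) gives $|\varphi|<0.38$ for $s\ge3$. We take $s_2>3$ so large that $\varphi^2+\varphi_s^2<1/5$ at $s_2$.

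Write $P=P_m+a^4U/2$ and define
\begin{equation}
z^2=\frac{(1-\theta)Z}{P_m},\qquad q=\frac{a^4U}{2P_m},\qquad S=1-\frac{1+q}{z^2},\qquad
E=z+\frac{1+q}z-2=\frac{(z-1)^2+q}{z}.
\end{equation}
The quantity $E\ge0$ measures the scalaron energy, and Eq.~(\ref{data}) gives $E\le C\phi_0^4$ at $a_1$. We use a continuity argument. Suppose that, up to some time, $E\le1/100$ and $(\phi/\phi_0,\dot\phi/m\phi_0)$ lies within a small fixed distance of $(\varphi,\varphi_s)$. Then $H\asymp m$ and $P_m=c_r[1+\mathcal{O}(\phi_0^2)]$. By the two facts above, $\dot\phi\le-m\phi_0/C$ wherever $h_\phi\ne0$. In particular $h'\ge0$ and $\int h'dN\le1$.

Where $h_\phi\neq0$ we have $\xi=0$ and $v=\dot\phi$. So Eq.~(\ref{sysax}) gives
\begin{equation}
(\ln P_m)'=\gamma_0-T,\qquad T=\frac{a^4Gh'}{2P_m},\qquad\gamma_0=\mathcal{O}(\phi_0^2).
\end{equation}
Also $\gamma_1\equiv\gamma_0-[\ln(1-\theta)]'=\mathcal{O}(\phi_0^2)$. With $\varrho=a^4R/P_m$, Eq.~(\ref{sys}) reads
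\begin{equation}\label{zq}
\Psi'=1-\Psi-(1-\theta)S,\qquad z'=\frac{(1-\theta)\varrho}{2z}+\frac z2(T-\gamma_1),\qquad
q'=(4-\gamma_0+T)q+\frac\varrho2\Psi'+T .
\end{equation}
In $E'=Sz'+q'/z$ the terms proportional to $\varrho S$ cancel, and we obtain
\begin{equation}\label{Eprime}
E'=\frac{E+2}2\,T-\frac{\gamma_1}2zS+\frac{(4-\gamma_0)q}z+\frac{\varrho(1-\Psi)}{2z}.
\end{equation}
The curvature is very large during a scalaron bounce, but the two terms which contain it are bounded above. Indeed,
\begin{equation}
R(1-\Psi)=hRG_R-2\alpha R^2\le hG\le2\Lambda,\qquad T\le C\,\frac{\Lambda}{m^2}\,h' .
\end{equation}
Using also $|S|\le C\sqrt E$ and Eq.~(\ref{hier}), we find $E'+T_-\le CE+C\phi_0^4(1+h')$. Gronwall's inequality then gives
\begin{equation}\label{Ebound}
E+\int|T|\,dN\le C\phi_0^4 .
\end{equation}
At $a_1$ we have $|\Psi-1|=2\sqrt{\alpha U}\le C\phi_0^2$. Hence Eqs.~(\ref{Ebound}) and (\ref{zq}) imply
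\begin{equation}\label{stage2}
\left|\frac H{H_r}-1\right|+|\Psi-1|\le C\phi_0^2,\qquad U\le C\phi_0^4m^2 .
\end{equation}

It remains to control the axion. In the variables $y$ and $\hat v=v/(m\phi_0)$, Eq.~(\ref{sysax}) becomes
\begin{equation}
y'=\frac mH\hat v-3\hat\xi_y,\qquad
\hat v'=-\frac Hm\left[3(1-\hat\xi_{yy})y'+6\hat\xi_y\right]-\frac mHy-\frac{h_\phi G}{2Hm\phi_0}.
\end{equation}
The last term has modulus $|Gh'|/(2|\dot\phi|m\phi_0)\le C|T|/\phi_0^2$, so its integral is $\mathcal{O}(\phi_0^2)$. The other terms are smooth in $(y,\hat v,H/m)$. If we drop the last term and replace $H$ by $H_r$, we recover Eq.~(\ref{kg}) with $R=0$, which is solved by $\varphi$ for any $\xi$. A second application of Gronwall's inequality yields
\begin{equation}\label{axclose}
\left|\frac\phi{\phi_0}-\varphi\right|+\left|\frac{\dot\phi}{m\phi_0}-\varphi_s\right|\le C(\delta+\phi_0^2).
\end{equation}
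For small $\epsilon_0$, Eqs.~(\ref{Ebound}) and (\ref{axclose}) strictly improve our two suppositions. They therefore hold up to $s_2$.

At $s_2$ we have $\rho_a<m^2\phi_0^2/8$, so $|\phi|<\phi_0/2$. In this region the axion is free and $\dot\rho_a=-3H\dot\phi^2\le0$. In conclusion, the axion cannot return to the switch while the Universe expands, and from $s_2$ onwards $h=1$ and $\xi=0$ exactly.

\subsection{Background Evolution During Inflation and Reheating}\label{infl}

We now show that inflation produces the state (\ref{data}). For $\phi>0.7\phi_0$ we have $h=\theta=0$, so $G$ is absent from the equations. With $\sigma=\phi-\phi_0$, Eq.~(\ref{sysax}) reduces to $d(a\sigma)/dt=av$ and $d(a^2v)/dt=-m^2a^2\phi$. Integrating from an initial time $t_i$, we get
\begin{equation}\label{volterra}
a\sigma=a_i\sigma_i+\int_{t_i}^t\frac{d\bar t}{a}\left[a_i^2v_i-m^2\int_{t_i}^{\bar t}a^2\phi\,d\bar{\bar t}\,\right].
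\end{equation}
For $m\ll H$ the expansion drives the axion to $\phi_0$, and the background is that of the $R^2$ model.

Particle production is not contained in the classical action. We model it in the customary way, by a constant scalaron decay rate $\Gamma_d>0$. This term describes the decay of oscillations of frequency $M$. We keep it until $a=a_1$, when these have died out, and omit it afterwards. In the variables $\chi=\sqrt{3/2}\ln\Psi$, $d\tau=\sqrt\Psi\,dt$, $b=a\sqrt\Psi$ and $\tilde H=b_\tau/b$, the equations are
\begin{gather}
3\tilde H^2=\rho_\chi+\frac{\frac12v^2+\frac12m^2\phi^2+\rho_r+\rho_b}{\Psi^2},\qquad
\rho_\chi=\frac12\chi_\tau^2+W,\qquad W=\frac34M^2\left(1-\frac1\Psi\right)^2,\\
\chi_{\tau\tau}+(3\tilde H+\Gamma_d)\chi_\tau+W_\chi=\frac{\mathcal{T}}{\sqrt6\,\Psi^2},\qquad
(a^4\rho_r)_\tau=\Gamma_db^4\chi_\tau^2,\label{decay}
\end{gather}
where $\mathcal{T}=\rho_b+m^2\phi(\phi+\phi_0)$. The Friedmann equation shows that $H$ cannot vanish once $\rho_r>0$.

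Fix $M$, $\Gamma_d$ and $\phi_0$. Take any expanding initial state with $0<\rho_\chi<3M^2/4$, $|\sigma_i|<\phi_0/10$ and $|v_i|$ small. These data include slow-roll inflation of any duration. We claim that Eq.~(\ref{data}) holds for all sufficiently small $m$, if the ratio of baryons to axions is held fixed as specified below.

Consider first $m=\rho_b=0$. Then $(\rho_\chi)_\tau=-(3\tilde H+\Gamma_d)\chi_\tau^2$. So $(\chi,\chi_\tau)$ stays in a compact set, on which $\Psi>1/2$, and it tends to zero by LaSalle's invariance principle. The remaining energy redshifts as radiation, so $\tilde H\to0$. Since the damping is at least $\Gamma_d$, the decay of $\rho_\chi$ is exponential. Hence $a^4\rho_r$ tends to a constant $c_{r0}>0$, and $a\propto t^{1/2}$ asymptotically. In particular $a^{-1}\int dt/a$ is bounded. By Eq.~(\ref{volterra}), for small $v_i$ we have $|\sigma|<\phi_0/8$ at all times, and $\sigma$ tends to a value of order $v_i$.

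Now let $m>0$. A fixed ratio of baryons to axions means $c_b=\beta_b\phi_0^2m^{1/2}(c_{r0}/3)^{3/4}$, and we take $0\le\beta_b\le1/2$. Choose a time $t_0$ at which the $m=0$ solution has very small $\chi$, $\chi_\tau$, $\tilde H$ and $\rho_\chi/\rho_r$. Up to $t_0$, the solution converges to that one as $m\to0$.

After $t_0$, suppose that $|\sigma|<0.3\phi_0$ and $\rho_r\ge3m^2$, so that $|\mathcal{T}|\le\rho_b+3m^2\phi_0^2$. For a small fixed $k_0>0$, the function $L=\rho_\chi+k_0\chi\chi_\tau$ is comparable to $\rho_\chi$. By Eq.~(\ref{decay}) it obeys $L_\tau\le-kL+C_d\mathcal{T}^2$, where $k$ and $C_d$ are positive and independent of $m$. As $\tilde H\ll k$, we obtain
\begin{equation}
\rho_\chi\le C_d\left(e^{-k\tau}+m^4+\rho_b^2\right),
\end{equation}
with a larger $C_d$. The last two terms change $\ln(a^4\rho_r)$ by $\mathcal{O}(m\ln m^{-1})$ up to $t\sim1/m$, so $c_r\to c_{r0}$. At $a_1$ we have $\rho_\chi=\mathcal{O}(m^4)$ and $\rho_b/m^2\to\beta_b\phi_0^2$.

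On the time scale $t\sim1/m$, the scale factor is therefore proportional to $t^{1/2}$ up to relative errors $\mathcal{O}(\phi_0^2)+\mathcal{O}(v_i^2)+o(1)$. Eq.~(\ref{volterra}) is a linear Volterra equation for $\phi$. For $a\propto t^{1/2}$ and vanishing initial terms, its solution is $\phi_0\varphi(mt)$. Consequently $\delta=\mathcal{O}(\phi_0^2)+\mathcal{O}(v_i)+o(1)$. Since $0.95<\varphi\le1$ for $s\le1/2$, the supposition $|\sigma|<0.3\phi_0$ is recovered. At $a_1$ the axion and the baryons together contribute less than $2m^2\phi_0^2$ to $3H^2$. All the conditions (\ref{data}) follow.

Physically, the requirement on $m$ is that the decay be complete before $H=m$. For $\Gamma_d\sim10$~GeV and $m=10^{-12}$~eV, the two rates differ by twenty-two orders of magnitude.

\subsection{The Matter and Dark Energy Eras}\label{late}

Let $N_2$ correspond to $s=s_2$. For $N\ge N_2$ we have $\Psi=\mathcal{F}_R$, and we put $x=1-\Psi$. The axion now forces the scalaron for an enormous number of periods, so a direct use of Gronwall's inequality is useless. The estimate rests instead on the sign of the curvature. If $R\le0$, then $\Psi\le1-G_R(0)\le9/10$. So for $|x|\le1/20$ we have
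\begin{equation}\label{lambda}
\lambda\equiv(\ln Z)'=\frac{a^4R}Z>0,\qquad|H'|\le H\left(2+\frac\lambda2\right)=H'+4H .
\end{equation}
Integrals of $|R|$ are thus integrals of a total derivative, however violent the bounces may be.

For the axion we use the standard corrected adiabatic invariant,
\begin{equation}\label{I}
I=a^3\left(\rho_a+\tfrac32H\phi\dot\phi\right),\qquad I'=\tfrac32H'a^3\phi\dot\phi .
\end{equation}
Since $|\phi\dot\phi|\le\rho_a/m$, for $H\le m/6$ we have $|I-a^3\rho_a|\le2IH/m$ and $|I'|\le2I|H'|/m$. Let $c(N)=c_b+I$ and split
\begin{equation}
P=P_*+\Delta,\qquad P_*=c_r+ca+\tfrac12a^4U,\qquad\Delta=-\tfrac32a^4H\phi\dot\phi .
\end{equation}

Next we build the scalaron energy. With $b=a\sqrt\Psi$ and $Y=\Psi Z$, define
\begin{equation}
\nu=\frac{Y+P_*}{2Y},\qquad K=Y(1-\nu)^2,\qquad B=\frac{(Y+P_*)^2}{4Y}=P_*+K .
\end{equation}
When $\Delta=0$, the quantity $B/b^4$ is the total Einstein frame energy density. From Eq.~(\ref{sys}) we find
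\begin{equation}
Y'=\lambda Y+P-Y,\qquad P_*'=(c+c')a+2a^4U+\frac\lambda2(P-Y),\qquad\frac{b'}b=\nu+\frac\Delta{2Y}.
\end{equation}
Using $B'=\nu[P_*'+(1-\nu)Y']$ and $P-Y=\Delta-2Y(1-\nu)$, we obtain
\begin{equation}\label{Bprime}
B'=\nu\left[(c+c')a+2a^4U-2K+\Delta\left(\tfrac\lambda2+1-\nu\right)\right].
\end{equation}
The curvature survives only in the product $\lambda\Delta$. We subtract the $\Lambda$CDM value of $B$ and normalize,
\begin{equation}
\mathcal{E}=\frac{B-c_r-cb-\Lambda b^4}w,\qquad w=cb+4\Lambda b^4,\qquad\omega=\frac{cb+16\Lambda b^4}w\in[1,4].
\end{equation}
Then Eq.~(\ref{Bprime}) gives the exact identity
\begin{equation}\label{identity}
w\mathcal{E}'=\nu\left[-(2+\omega)K+\frac{3cb^5}wQ\right]+c'(\nu a-b-b\mathcal{E})
+\Delta\left[\nu\left(\frac\lambda2+1-\nu\right)-\frac{(1+\omega\mathcal{E})w}{2Y}\right],
\end{equation}
where
\begin{equation}\label{Q}
Q=\frac{U-2\Lambda}{2\Psi^2}+\Lambda\left(\Psi^{-2}+3-4\Psi^{-1/2}\right)\le C\left(Rx_-+\Lambda x^2\right).
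\end{equation}
The inequality holds because the bracket vanishes to second order at $\Psi=1$, and because $U-2\Lambda\le R(\alpha R-G_R)\le\frac12R(\Psi-1)$ for $R>0$.

To estimate these terms we introduce a smooth comparison background. Let $c_2=c(N_2)$, which satisfies $c_2\asymp m^2\phi_0^2a_1^3$ by Sec.~\ref{switch}. Define $N_\Lambda$ by $\Lambda a^3=c_2$, and put
\begin{equation}
p=c_r+c_2a+\Lambda a^4=3a^4\bar H^2,\qquad\Omega=\frac{p'}p,\qquad n=(N-N_\Lambda)_+,\qquad\mu=e^{-2n}\frac{\bar H}m .
\end{equation}
For $N\le N_\Lambda$ we have $\bar H\le\sqrt2\,\bar H(N_2)e^{-3(N-N_2)/2}$ and $\bar H\Omega\le Cc_2/(a\sqrt{c_r})\le C\phi_0^2m\,e^{-(N-N_2)}$. For $N\ge N_\Lambda$, Eq.~(\ref{hier}) gives $\bar H\asymp\sqrt\Lambda\le\phi_0^4m$. Hence
\begin{equation}\label{mu}
\frac{\phi_0^2}C\le\Omega\le4,\qquad|\mu'|\le C\mu,\qquad\sup\mu+\int_{N_2}^\infty\mu\,dN\le C,\qquad
\sup(\mu\Omega)+\int_{N_2}^\infty\mu\Omega\,dN\le C\phi_0^2 .
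\end{equation}

The quantity which we wish to bound is
\begin{equation}
\mathcal{M}(N)=\sup_{[N_2,N]}\mathcal{N},\qquad
\mathcal{N}=\frac Kw+|x|+\frac{a^4}w\left(|U-2\Lambda|+\frac{x_-^2}\alpha\right).
\end{equation}
We argue again by continuity, and suppose that
\begin{equation}\label{boot}
\mathcal{M}\le\epsilon_1,\qquad|\ln(c/c_2)|\le1+n/2,
\end{equation}
where $\epsilon_1\le1/20$ is a small absolute constant. It follows, with constants independent of $s_2$, that
\begin{equation}\label{conseq}
w\asymp p\,\Omega,\qquad\frac{ca}w\le Ce^{-5n/2},\qquad Y\asymp P_*\asymp p,\qquad H\asymp\bar H,\qquad
|1-\nu|\le C\sqrt{\mathcal{M}\Omega}.
\end{equation}
Since $\bar H\le m/s_2$, we have $H\le m/6$ if $s_2$ is large. Then Eqs.~(\ref{lambda}) and (\ref{I}) give $|\Delta|\le C\mu w$ and $|c'|a\le C\mu w(1+\lambda)$.

We first show that $\mathcal{E}$ controls $\mathcal{N}$. Choosing $\tilde R=3\Lambda+x_-/(2\alpha)$ in Eq.~(\ref{U}), we find
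\begin{equation}
\mathcal{U}\equiv U-2\Lambda+(\eta+9\alpha\Lambda)\Lambda+3\Lambda x_+-\frac{x_-^2}{4\alpha}\ge0 .
\end{equation}
On the other hand,
\begin{equation}
w\mathcal{E}=K+\Pi+\tfrac12a^4(U-2\Lambda),\qquad\Pi=cb(\Psi^{-1/2}-1)+\Lambda b^4(\Psi^{-2}-1).
\end{equation}
For $|x|\le1/20$ we have $\Pi\ge wx/2$ by convexity, and also $|\Pi|\le w|x|$ and $\frac32\Lambda a^4\le\frac5{12}w$. Together with $wx_-\le a^4x_-^2/(16\alpha)+4\alpha w^2/a^4$, these give
\begin{equation}
w\mathcal{E}\ge K+\frac{w|x|}{12}+\frac{a^4x_-^2}{16\alpha}+\frac{a^4\mathcal{U}}2-\frac{4\alpha w^2}{a^4}-\frac12(\eta+9\alpha\Lambda)\Lambda a^4 .
\end{equation}
By Eq.~(\ref{hier}), the last two terms are at most $C\epsilon^2w$ in modulus. Therefore
\begin{equation}\label{coercive}
\mathcal{N}\le C\left(\mathcal{E}+C\epsilon^2\right),\qquad|\mathcal{E}|\le C\mathcal{N}.
\end{equation}
At $N_2$, Eq.~(\ref{stage2}) gives $K+a^4U\le C\phi_0^4c_r$ and $|x|\le C\phi_0^2$, while $w\asymp\phi_0^2c_r$. So $\mathcal{E}(N_2)\le C\phi_0^2$, and Eq.~(\ref{boot}) holds initially.

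We now estimate the right hand side of Eq.~(\ref{identity}), divided by $w$. The term with $K$ is negative. The term $\Lambda x^2$ in $Q$ contributes at most $Ce^{-2|N-N_\Lambda|}\mathcal{M}$. For the term $Rx_-$ we use $a^4R/w\asymp\lambda/\Omega$ and $x_-\le\sqrt{\alpha w/a^4}\le C\bar H\sqrt\Omega/M$. Its contribution is at most $C\mu\lambda\,m/(M\sqrt\Omega)$, which is at most $C\mu\lambda$ by Eqs.~(\ref{hier}) and (\ref{mu}). The terms with $c'$ and $\Delta$ contribute at most $C\mu(\lambda+\Omega+\mathcal{M})$, since $\sqrt{\mathcal{M}\Omega}\le\mathcal{M}+\Omega$. Thus
\begin{equation}\label{ineq}
\mathcal{E}'\le C\mu(\lambda+\Omega)+C\left(\mu+e^{-2|N-N_\Lambda|}\right)\mathcal{M}.
\end{equation}

To integrate $\mu\lambda$, let $D=\ln(Y/p)$. The equation for $Y'$ gives
\begin{equation}
\lambda=D'+\Omega+2(1-\nu)-\frac\Delta Y .
\end{equation}
Since $|P_*-p|\le Cw$, Eq.~(\ref{conseq}) implies $|D|\le C(\sqrt{\mathcal{M}\Omega}+\Omega)$. We integrate $\mu D'$ by parts. Using Eq.~(\ref{mu}), which also gives $\mu\sqrt\Omega\le C\phi_0$, we obtain
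\begin{equation}
\int_{N_2}^N\mu\lambda\,dN\le C\phi_0^2+C\phi_0\sqrt{\mathcal{M}(N)}+C\int_{N_2}^N\mu\mathcal{M}\,dN .
\end{equation}
Combining this with Eqs.~(\ref{coercive}) and (\ref{ineq}), and recalling that $\epsilon$ is non-decreasing, we find
\begin{equation}
\mathcal{M}\le C\epsilon^2+C\phi_0\sqrt{\mathcal{M}}+C\int_{N_2}^N\left(\mu+e^{-2|N-N_\Lambda|}\right)\mathcal{M}\,dN .
\end{equation}
The second term on the right is at most $\mathcal{M}/2+C\phi_0^2$, and the kernel has a bounded integral over the whole future. Gronwall's inequality gives
\begin{equation}\label{Mbound}
\mathcal{M}\le C\epsilon^2 ,
\end{equation}
which improves the first supposition in Eq.~(\ref{boot}) when $\epsilon\le\epsilon_0$.

For the second supposition, let $N_2\le N_a\le N_b$. Eqs.~(\ref{lambda}) and (\ref{I}) give
\begin{equation}\label{Ibound}
\left|\ln\frac{I(N_b)}{I(N_a)}\right|\le\frac2m\left[H(N_b)+4\int_{N_a}^{N_b}H\,dN\right]
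\le C_*\,\frac{\bar H(N_a)+\sqrt\Lambda\,n(N_b)}m ,
\end{equation}
where $C_*$ is independent of $s_2$. Hence $|\ln(c/c_2)|\le C_*(1/s_2+\phi_0^4n)$. We fix $s_2\ge2C_*$, large enough also for the earlier requirements, and then choose $\epsilon_0$. Both suppositions are now strictly improved. The variables stay in a compact set on every finite interval of $N$, so the solution continues for as long as $\epsilon\le\epsilon_0$.

We define $c_a$ as the value of $I$ at $N_\Lambda$, or at the end of this interval if that comes first. Eq.~(\ref{Ibound}) gives the third bound in Eq.~(\ref{result}). It also gives $|c-c_b-c_a|\,a\le C\mu w\le C\phi_0^2p$ at all times. By Eqs.~(\ref{conseq}) and (\ref{Mbound}),
\begin{equation}
\Psi=1+\mathcal{O}(\epsilon^2),\qquad Z=P_*[1+\mathcal{O}(\epsilon)],\qquad
P_*=\left[c_r+(c_b+c_a)a+\Lambda a^4\right][1+\mathcal{O}(\epsilon^2)] ,
\end{equation}
which are the first two bounds. Before $N_2$, all three follow from Eqs.~(\ref{stage2}) and (\ref{axclose}).

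Finally, let $\phi_0^2+\eta\le\epsilon_0^2$. The bounds then hold for all $N$, and $t=\int dN/H\to\infty$. The densities $\rho_a$, $\rho_b$ and $\rho_r$ tend to zero. The limit set of the solution therefore consists of complete bounded orbits of the vacuum system for $(H,\Psi)$, with $3H^2=\Lambda[1+\mathcal{O}(\epsilon_0)]$. On these orbits Eq.~(\ref{Bprime}) gives
\begin{equation}
\left(B/b^4\right)'=-6\nu K/b^4\le0 .
\end{equation}
If $K$ vanishes identically, then $\Psi$ and $H$ are constant. So each such orbit approaches fixed points in both directions of time. At a fixed point $R=12H^2$ lies in $[3.5\Lambda,4.5\Lambda]$ and satisfies
\begin{equation}\label{dS}
R-2G+RG_R=0 .
\end{equation}
On this interval, concavity gives $G_R\le2\eta$. The derivative of the left hand side of Eq.~(\ref{dS}) is $1-G_R+RG_{RR}\ge\frac12-2\eta>0$. Hence there is only one fixed point, $B/b^4$ is constant on each orbit of the limit set, and the limit set is that point.

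The same derivative equals $\mathcal{F}_R-R\mathcal{F}_{RR}$, and its positivity is the stability condition for de Sitter space \cite{ABS}. Eq.~(\ref{dS}) gives $R=4\Lambda[1+\mathcal{O}(\eta)]$. This completes the proof of the result.

\subsection{A Prediction of the Theory: Fixed Axion Abundance without Isocurvature}

Inflation erases the initial value of the axion, so its abundance is determined by the Lagrangian. For large $s$, Eq.~(\ref{bessel}) gives $\varphi^2+\varphi_s^2\sim(2\sqrt2/\pi)\Gamma(5/4)^2s^{-3/2}$. We insert this in Eqs.~(\ref{axclose}) and (\ref{Ibound}), let $\phi_0,\delta\to0$, and then let $s_2\to\infty$. The result is the usual misalignment expression,
\begin{equation}
\frac{c_a}{m^2\phi_0^2a_1^3}\longrightarrow\frac4\pi\,\Gamma(5/4)^2\simeq1.05 ,
\end{equation}
in which $\phi_0$ is now a coupling constant.

If axions make up $84\%$ of the matter, the Hubble rate at equality is $H_{eq}\simeq0.24\,m\phi_0^4$. For $H_{eq}\simeq2.3\times10^{-28}$~eV and the mass $m=10^{-12}$~eV used in Ref.~\cite{OO}, we get $\phi_0\simeq1.8\times10^{-4}$, that is, $4\times10^{14}$~GeV. Then $\phi_0^8m^2\sim10^{-54}$~eV$^2$, while $\Lambda\simeq4\times10^{-66}$~eV$^2$ and $M\simeq3\times10^{22}$~eV. The hierarchy (\ref{hier}) is satisfied by a wide margin.

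On the inflationary attractor, with $m/H$ neglected, we have $\sigma=0$. The axion fluctuation then does not source the metric at linear order. So the curvature and tensor spectra are those of the $R^2$ model,
\begin{equation}
n_s\simeq1-\frac2{N_I},\qquad r\simeq\frac{12}{N_I^2},
\end{equation}
and the number of $e$-folds $N_I$ is fixed by standard reheating.

The field $a\,\delta\phi$ obeys the flat space wave equation in conformal time, for any expansion history. Neither inflation nor the scalaron oscillations amplify it, and its rms value on the scale $k$ is $k/(2\pi a)$. Microwave background scales have $k/a_1\ll m$, so at the onset of the oscillations
\begin{equation}
\frac{\delta\phi}{\phi_0}\lesssim\frac m{2\pi\phi_0}<10^{-36}.
\end{equation}
A light minimally coupled axion of the same abundance has $\delta\phi/\phi_0\simeq H_I/(2\pi\phi_0)\gtrsim10^{-3}$, where $H_I$ is the inflationary Hubble rate. This is far above the limit of order $10^{-5}$ \cite{Planck}.

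\section{Concluding Remarks}

We have shown that a non-minimal axion coupling achieves what a stable function of $R$ alone, without a cosmological constant, cannot. It keeps the dark energy term out of the reheating era and restores it during radiation domination. An open set of solutions then passes through Starobinsky inflation, standard reheating, the radiation era and an axion matter era. For small $\eta$ these solutions end in de Sitter space, and the errors are bounded for all times by Eq.~(\ref{result}).

Functions fitted to the DESI data, such as the exponential model in Ref.~\cite{OOS2}, have $\eta$ of order one. For those obeying Eq.~(\ref{G}), the result applies until dark energy reaches a small fixed fraction of the matter density. In the switched theory it thus justifies the $\Lambda$CDM starting values of $H$ and $\mathcal{F}_R$ used in such fits. It does not control the instantaneous value of $R$, which keeps oscillating.

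Several limitations should be stated. We have not evaluated the constants $C$ and $\epsilon_0$, so the result is asymptotic in $\phi_0$ and $\eta\Omega_\Lambda$. The scale $\Lambda$ and the profiles (\ref{profiles}) are inputs, and their radiative stability has not been studied. The scalaron decay is modeled by a friction term, and the mass thresholds of the plasma are omitted. After reheating our analysis is classical and homogeneous. The growth of perturbations in this period, and quantum particle production during scalaron bounces \cite{Kick}, remain to be investigated.

\end{document}
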